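\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of the interior $C^2$ estimate]
{A short proof of the interior $C^2$ estimate for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the interior Hessian estimate of Li and Wu for convex solutions of $\s_k(D^2u)/\s_l(D^2u)=f(x,u)$ with $k-l\in\{1,2\}$. The underlying concavity inequality is obtained by completing a square with one explicit vector. A single application of the weak Harnack inequality then turns the resulting Jacobi inequality into the Hessian bound.
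\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether the $C^1$ norm of a solution controls its Hessian in the interior depends delicately on the equation. Heinz \cite{H59} showed that it does for the Monge--Amp\`ere equation in the plane. The examples of Pogorelov \cite{P78} and Urbas \cite{U90} show that it does not for $\s_k(D^2u)=f$ when $k\geq3$. For $\s_2(D^2u)=1$ the estimate is due to Warren and Yuan \cite{WY09} in dimension three, to Shankar and Yuan \cite{SY20} for semiconvex solutions, and to Li and Wu \cite{LW26b} in general.

This paper concerns the Hessian quotient equation
\begin{equation}\label{eq.main}
F(D^2u):=\frac{\s_k(D^2u)}{\s_l(D^2u)}=f(x,u),\qquad 1\leq l<k\leq n.
\end{equation}
Lu \cite{Lu25} found singular convex solutions when $k-l\geq3$. For $k-l\in\{1,2\}$ he proved the estimate when $k=n$, using an inequality of Guan and Sroka \cite{GS26}. Lu and Tsai \cite{LT26} reduced the case of general $k$ to a concavity inequality for $F$. Tsai \cite{T26} proved such an inequality for $k-l=1$, and Li and Wu \cite{LW26a} did so for both values of $k-l$, which settled the problem for convex solutions. Dong and Zhang \cite{DZ26} then treated semiconvex solutions. For constant $f$, the convexity assumption was removed by Qiu and Yan \cite{QY26} and by Li and Wu \cite{LW26c}, using auxiliary Dirichlet problems and a propagation argument.

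The proofs that allow a variable $f$ have two substantial parts. The first is the concavity inequality. It is proved by a determinant computation and a change of basis for symmetric polynomials in \cite{T26}, and by a contradiction argument with two limiting regimes in \cite{LW26a}. In \cite{DZ26} it is deduced from an inequality of Dong, Xu and Zhang for $\s_k$. The second part leads from the Jacobi inequality to the Hessian bound. In \cite{LT26,LW26a,DZ26} it consists of a mean value inequality, a distributional form of the Jacobi inequality, an energy estimate, and an induction of integrations by parts. Fung \cite{F26} gives another route, through a doubling inequality.

We shorten both parts. As in \cite{DZ26}, we append two entries to the eigenvalues, so that the equation becomes $\s_k(\La)=0$. Our main observation is that the quadratic form to be estimated can be evaluated almost exactly against a vector of the form
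\[
\eta=\theta e_1+\la_1\La-\La^2,\qquad \La^2:=(\La_j^2)_j .
\]
Completing the square with $\eta$ gives Lemma \ref{lem.key}, with the explicit constant $2k/(k+1)$. In particular, we recover the concavity inequality \cite[Theorem 1.1]{LW26a}.

\begin{theorem}\label{thm.concavity}
Let $1\leq l<k\leq n$, $k-l\in\{1,2\}$ and $\delta\in(0,1/2)$. There are $A\geq2$ and $K\geq1$, depending only on $n,k,l,\delta$, with the following property. Let $\la_1\geq\cdots\geq\la_n\geq0$ satisfy $\s_k(\la)>0$ and $\la_1\geq AF(\la)^{1/(k-l)}$, and let $m$ be the multiplicity of $\la_1$. Then every $\xi\in\R^n$ with $\xi_1=\cdots=\xi_m$ satisfies
\begin{equation}\label{eq.concavity}
-\sum_{i,j}F_{ij}\xi_i\xi_j+\frac KF\Big(\sum_iF_i\xi_i\Big)^2
+\sum_{i>m}\frac{2F_i\xi_i^2}{\la_1-\la_i}
\geq(1+\delta)\frac{F_1\xi_1^2}{\la_1},
\end{equation}
where the subscripts on $F$ denote derivatives in $\la$.
\end{theorem}

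For the second part we read the Jacobi inequality as saying that, up to a harmless factor, a small \emph{negative} power of $\la_{\max}(D^2u)$ is a supersolution. In Legendre--Lewy coordinates the operator is uniformly elliptic. The weak Harnack inequality therefore bounds $\la_{\max}$ at the origin as soon as it is bounded on a set of definite measure. Such a set exists because $\int\Delta u\leq C$. This gives the main result, \cite[Theorem 1.2]{LW26a}.

\begin{theorem}\label{thm.main}
Let $1\leq l<k\leq n$ and $k-l\in\{1,2\}$. Let $f\in C^{1,1}(B_{10}\times\R)$ be positive, and let $u\in C^4(B_{10})$ be a convex solution of \eqref{eq.main} in $B_{10}\subset\R^n$. If $M\geq\|u\|_{C^{0,1}(\ol{B_9})}$, then
\[
|D^2u(0)|\leq C,
\]
where $C$ depends only on $n$, $k$, $l$, $\|u\|_{C^{0,1}(\ol{B_9})}$, $\min_{\ol{B_9}\times[-M,M]}f$ and $\|f\|_{C^{1,1}(\ol{B_9}\times[-M,M])}$.
\end{theorem}

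The proof quotes three classical results: Newton's inequalities, the convexity of the G\aa rding cone, and the Krylov--Safonov weak Harnack inequality.

\begin{remark}
Several ideas below come from earlier work. The two appended entries are those of \cite{DZ26}, except that we let them depend on $x$; a lifting by one entry appears in \cite{LW26a}. The computation in Proposition \ref{prop.jacobi} is the standard one for the largest eigenvalue \cite{BCD17,Lu25,LW26a}. Uniform ellipticity in Legendre--Lewy coordinates goes back to \cite{CY10,SY20} for $\s_2$ and to \cite{Lu25,LT26} for quotients.

Shankar and Yuan \cite{SY22} applied the weak Harnack inequality to a superharmonic reciprocal quantity in these coordinates to prove rigidity for $\s_2=1$. Mooney and Shankar \cite{MS25} use it in a related way for the special Lagrangian equation. The closest argument to our last step is that of Liu \cite{Liu26}, who treats $k=n$ by compactness and the strong minimum principle. What we add is the vector $\eta$, and the direct passage from the Jacobi inequality to Theorem \ref{thm.main} for all $k$.
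\end{remark}

Section \ref{sec.concavity} contains the algebra: the key lemma, followed by the deduction of Theorem \ref{thm.concavity}. Section \ref{sec.estimate} proves the Jacobi inequality and Theorem \ref{thm.main}. It uses the lemmas of Section \ref{sec.concavity}, but not Theorem \ref{thm.concavity}.

\medskip

The letters $c$ and $C$ stand for positive constants whose values may vary between occurrences. We write $d:=k-l$ and $N:=n+2$.

\section{A concavity inequality on the boundary of the G\aa rding cone}\label{sec.concavity}

We write $z|i$ and $z|ij$ for the vector $z$ with the indicated entries removed. We set $\s_0=1$, and $\s_s(z)=0$ if $s$ exceeds the length of $z$. Newton's inequalities give $\s_{s-1}\s_{s+1}\leq\frac{s}{s+1}\s_s^2$ for $s\geq1$. The cone $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$ is convex \cite{G59}.

For $d\in\{1,2\}$, expanding in the last two entries gives
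\begin{equation}\label{eq.lift}
\s_k\big(\la,(d-1)g,-g\big)=\s_k(\la)-g^d\s_l(\la).
\end{equation}
We therefore fix $2\leq k\leq n$ and $\kappa\geq1$, and consider vectors $\La=(\la,\alpha,-\beta)\in\R^N$ with
\begin{equation}\label{eq.setting}
\la_1\geq\cdots\geq\la_n\geq0,\quad \s_k(\la)>0,\quad
0\leq\alpha\leq\kappa,\quad \kappa^{-1}\leq\beta\leq\kappa,\quad \s_k(\La)=0.
\end{equation}
In this section, $C$ and the constants in $O(\cdot)$ depend only on $n,k,\kappa$. Put $\mu:=(\la,\alpha)$ and $S:=\s_{k-1}(\mu)>0$. The normalized first and second derivatives of $\s_k$ at $\La$ are
\[
p_i:=\frac{\s_{k-1}(\La|i)}S,\qquad
p_{ij}:=\frac{\s_{k-2}(\La|ij)}S\quad(i\neq j),\qquad p_{ii}:=0.
\]
Let $H(\xi,\zeta):=\sum_{i,j}p_{ij}\xi_i\zeta_j$. We call $\xi\in\R^N$ \emph{tangent} if $\sum_ip_i\xi_i=0$.

The first lemma gives the size of the $p_i$ and the sign of $H$.

\begin{lemma}\label{lem.basic}
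Assume \eqref{eq.setting}. Then
\begin{enumerate}
\item[(i)] $\prod_{i=1}^N(1+|\La_i|)\leq CS$;
\item[(ii)] $C^{-1}\leq(1+|\La_i|)^2p_i\leq C$ for $1\leq i\leq N$;
\item[(iii)] $H(\xi,\xi)\leq0$ for every tangent $\xi$, and $p_{ij}\geq0$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\s_k(\La)=0$ says that $\s_k(\mu)=\beta S$. By Newton's inequalities, the ratios $\s_s(\mu)/\s_{s-1}(\mu)$ decrease strictly in $s$ as long as they are positive. Since the ratio equals $\beta$ at $s=k$, we get
\[
\s_s(\mu)\leq\beta^{s-k+1}S\quad(s\geq0),\qquad
\s_s(\La)=\s_s(\mu)-\beta\s_{s-1}(\mu)>0\quad(1\leq s<k).
\]
The product in (i) equals $(1+\beta)\sum_s\s_s(\mu)$, so (i) follows.

We have $p_N=1$. For $i<N$ put $\tau_s:=\s_s(\mu|i)\geq0$. Then
\[
Sp_i=\tau_{k-1}-\beta\tau_{k-2},\qquad
S=\tau_{k-1}+\mu_i\tau_{k-2},\qquad
\beta S=\tau_k+\mu_i\tau_{k-1}.
\]
Hence $S^2p_i=\tau_{k-1}^2-\tau_{k-2}\tau_k$, and Newton's inequality gives
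\begin{equation}\label{eq.newton}
\tfrac1k\tau_{k-1}^2\leq S^2p_i\leq\tau_{k-1}^2.
\end{equation}
In particular $\beta\tau_{k-2}\leq\tau_{k-1}$, so $S\leq(1+\mu_i/\beta)\tau_{k-1}$. Also $(1+\mu_i)\tau_{k-1}\leq(1+\beta)S$. Together with \eqref{eq.newton}, these two bounds prove (ii).

If $H(\xi,\xi)>0$ for a tangent $\xi$, then $\La\pm t\xi\in\Gamma_k$ for small $t>0$. Convexity gives $\La\in\Gamma_k$, contrary to $\s_k(\La)=0$. Thus $H(\xi,\xi)\leq0$. The choice $\xi=p_je_i-p_ie_j$ gives $p_{ij}\geq0$.
\end{proof}

Next we evaluate $H$ against $\La$, $\La^2$ and $e_1$. Set
\[
\|\xi\|^2:=\sum_jp_j\xi_j^2,\qquad J(\xi):=\sum_jp_j\La_j\xi_j.
\]
By Lemma \ref{lem.basic}(ii), both $J(\xi)$ and $\la_1p_1\xi_1$ are $O(\|\xi\|)$.

\begin{lemma}\label{lem.identities}
Assume \eqref{eq.setting} and $\la_1\geq1$. Then
\begin{equation}\label{eq.first}
\sum_jp_j\La_j=0,\qquad \sum_jp_j\La_j^2=(k+1)\la_1^2p_1+O(1/\la_1),
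\end{equation}
and every tangent $\xi$ satisfies
\begin{gather}
H(\La,\xi)=0,\qquad H(\La^2,\xi)=(k-1)J(\xi),\label{eq.second}\\
\la_1^2H(e_1,\xi)=J(\xi)-2\la_1p_1\xi_1+O(\|\xi\|/\la_1).\label{eq.third}
\end{gather}
\end{lemma}

\begin{proof}
Since $\s_k(\La)=0$, we have $\s_k(\La|j)=-Sp_j\La_j$. Since $|\s_s(z)|\leq\prod_i(1+|z_i|)$, Lemma \ref{lem.basic} gives
\begin{equation}\label{eq.small}
\s_{k+1}(\La|1)/S=O(1/\la_1),\qquad
\s_k(\La|1j)/S=O(\sqrt{p_j}/\la_1)\quad(j\neq1).
\end{equation}
Now use the polynomial identities
\[
\sum_jz_j\partial_j\s_k=k\s_k,\qquad
\sum_jz_j^2\partial_j\s_k=\s_1\s_k-(k+1)\s_{k+1}.
\]
At $z=\La$ they give \eqref{eq.first}, because $\s_{k+1}(\La)=-S\la_1^2p_1+\s_{k+1}(\La|1)$. Differentiating them at $\La$ in a tangent direction $\xi$ gives $H(\La,\xi)=0$ and $H(\La^2,\xi)+2J(\xi)=(k+1)J(\xi)$. This is \eqref{eq.second}.

For $j\neq1$, expansion in $\la_1$ gives
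\[
Sp_j=S\la_1p_{1j}+\s_{k-1}(\La|1j),\qquad
-Sp_j\La_j=\la_1\s_{k-1}(\La|1j)+\s_k(\La|1j).
\]
Eliminating $\s_{k-1}(\La|1j)$, we find
\[
\la_1^2p_{1j}=(\la_1+\La_j)p_j+\s_k(\La|1j)/S.
\]
Multiply by $\xi_j$ and sum over $j\neq1$. Tangency and \eqref{eq.small} give \eqref{eq.third}.
\end{proof}

Suppose now that $\la_1\geq2\kappa$, and let $m\leq n$ be the multiplicity of $\la_1$. On the space $V$ of tangent vectors with $\xi_1=\cdots=\xi_m$, define
\[
T(\xi,\zeta):=-H(\xi,\zeta)+2\sum_{j=m+1}^N\frac{p_j\xi_j\zeta_j}{\la_1-\La_j}.
\]
This symmetric form is nonnegative by Lemma \ref{lem.basic}.

\begin{lemma}[Key lemma]\label{lem.key}
There is $A_0=A_0(n,k,\kappa)\geq2\kappa$ such that, if \eqref{eq.setting} holds and $\la_1\geq A_0$, then
\[
T(\xi,\xi)\geq\Big(\frac{2k}{k+1}-\frac C{\la_1}\Big)\frac{p_1\xi_1^2}{\la_1}
\qquad\text{for all }\xi\in V.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.basic}(i), $\la_1^m\leq CS\leq C\la_1^{k-1}$. So $m<k$ when $A_0$ is large. Put
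\[
\eta:=\frac\theta m(e_1+\cdots+e_m)+\la_1\La-\La^2,\qquad
\theta:=\frac1{p_1}\sum_jp_j\La_j^2 .
\]
Thus $\eta_j=\theta/m$ for $j\leq m$, and $\eta_j=\La_j(\la_1-\La_j)$ for $j>m$. By \eqref{eq.first} and Lemma \ref{lem.basic}(ii),
\[
\eta\in V,\qquad \theta=(k+1)\la_1^2+O(\la_1),\qquad \|\eta\|=O(\la_1).
\]
Let $\xi\in V$. By symmetry, $H(e_i,\xi)=H(e_1,\xi)$ for $i\leq m$. Hence \eqref{eq.second} and \eqref{eq.third} give
\begin{equation}\label{eq.eta}
\begin{aligned}
T(\eta,\xi)
&=-\theta H(e_1,\xi)+(k-1)J(\xi)+2\big(J(\xi)-m\la_1p_1\xi_1\big)\\
&=2(k+1-m)\la_1p_1\xi_1+O(\|\xi\|/\la_1).
\end{aligned}
\end{equation}
The terms in $J(\xi)$ have cancelled, which is the purpose of $\eta$.

We now complete the square. Let $t:=m\xi_1/\theta$ and $\zeta:=\xi-t\eta\in V$, so that $\zeta_1=0$. Since $|\xi_1|\leq C\la_1\|\xi\|$, we have $t=O(\|\xi\|/\la_1)$ and $\|\zeta\|=O(\|\xi\|)$. Applying \eqref{eq.eta} to $\xi+\zeta$, we obtain
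\[
T(\xi,\xi)-T(\zeta,\zeta)=t\,T(\eta,\xi+\zeta)
=\frac{2m(k+1-m)}{k+1}\,\frac{p_1\xi_1^2}{\la_1}+O\Big(\frac{\|\xi\|^2}{\la_1^2}\Big).
\]
Here $m(k+1-m)\geq k$, because $1\leq m<k$. Moreover, $\la_1-\La_j\leq2\la_1$ and $H(\xi,\xi)\leq0$ imply $\|\xi\|^2\leq mp_1\xi_1^2+\la_1T(\xi,\xi)$. Therefore
\begin{equation}\label{eq.square}
\Big(1+\frac C{\la_1}\Big)T(\xi,\xi)\geq
T(\zeta,\zeta)+\Big(\frac{2k}{k+1}-\frac C{\la_1}\Big)\frac{p_1\xi_1^2}{\la_1}.
\end{equation}
Since $T(\zeta,\zeta)\geq0$, the lemma follows.
\end{proof}

To obtain Theorem \ref{thm.concavity}, we translate the key lemma back to $F$.

\begin{proof}[Proof of Theorem \ref{thm.concavity}]
By homogeneity we may assume $F(\la)=1$. Write $F':=\sum_iF_i\xi_i$ and $F'':=\sum_{i,j}F_{ij}\xi_i\xi_j$, and set
\[
g(s):=F(\la+s\xi)^{1/d},\qquad \La(s):=\big(\la+s\xi,(d-1)g(s),-g(s)\big).
\]
By \eqref{eq.lift}, $\s_k(\La(s))\equiv0$. So $\La:=\La(0)$ satisfies \eqref{eq.setting} with $\kappa=1$, and $\Xi:=\La'(0)\in V$. Differentiating \eqref{eq.lift} in $\la_i$ and in $g$ gives, with $\s_l=\s_l(\la)$,
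\[
Sp_i=\s_lF_i\quad(i\leq n),\qquad S\big(p_N-(d-1)p_{n+1}\big)=d\s_l.
\]
Differentiating $\s_k(\La(s))\equiv0$ twice then gives
\[
-\frac S{\s_l}H(\Xi,\Xi)=-d\,g''(0)=-F''+\frac{d-1}d(F')^2.
\]
The terms $j=n+1,N$ in the sum defining $T(\Xi,\Xi)$ are at most $C(F')^2/\la_1$. Also $S=\s_{k-1}(\la)+(d-1)\s_{k-2}(\la)\leq C\la_1\s_l$. Hence, for $K$ large, the left side of \eqref{eq.concavity} is at least
\[
\frac S{\s_l}T(\Xi,\Xi)+\frac K2(F')^2.
\]
If $k\geq3$, then $2k/(k+1)\geq3/2>1+\delta$, and Lemma \ref{lem.key} proves \eqref{eq.concavity} for $A$ large.

If $k=2$, then $d=m=1$ and $S=\s_l$, and we keep the term $T(\zeta,\zeta)$ in \eqref{eq.square}. Here
\[
\zeta_N=-F'+\frac{(\la_1+1)\xi_1}\theta=-F'+\big(1+O(1/\la_1)\big)\frac{\xi_1}{3\la_1}.
\]
We have $(x-y)^2\geq\frac9{10}x^2-9y^2$. Also $\la_1^2p_1\leq1$, by \eqref{eq.newton} and $\la_1\tau_{k-1}\leq\beta S=S$. It follows that
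\[
T(\zeta,\zeta)\geq\frac{2\zeta_N^2}{\la_1+1}
\geq\Big(\frac15-\frac C{\la_1}\Big)\frac{p_1\xi_1^2}{\la_1}-C(F')^2.
\]
Since $\frac43+\frac15>\frac32$, we again obtain \eqref{eq.concavity} for $A$ and $K$ large.
\end{proof}

\section{From the Jacobi inequality to the Hessian estimate}\label{sec.estimate}

Let $u$ and $f$ be as in Theorem \ref{thm.main}. From now on, constants depend only on the quantities listed there. Put $g(x):=f(x,u(x))^{1/d}$. Since $g=F(D^2u)^{1/d}$, it is of class $C^2$. The chain rule, followed by difference quotients of $Dg$, gives
\[
\kappa^{-1}\leq g\leq\kappa,\qquad |Dg|\leq C,\qquad |D^2g|\leq C\big(1+\la_{\max}(D^2u)\big)
\qquad\text{in }B_9,
\]
for a constant $\kappa\geq1$. By \eqref{eq.lift}, equation \eqref{eq.main} becomes
\begin{equation}\label{eq.lifted}
\s_k(U)=0,\qquad U:=\operatorname{diag}\big(D^2u,(d-1)g,-g\big).
\end{equation}
At every point of $B_9$, the eigenvalues $\La$ of the $N\times N$ block matrix $U$ satisfy \eqref{eq.setting}.

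When computing at a point, we rotate coordinates so that $D^2u=\operatorname{diag}(\la_1,\dots,\la_n)$ there, in decreasing order, and we write
\[
L\varphi:=\sum_{i=1}^np_i\varphi_{ii}.
\]
This is a positive multiple of the linearization of $F$. Differentiating \eqref{eq.lifted} once gives
\begin{equation}\label{eq.once}
Lu_j+\big((d-1)p_{n+1}-p_N\big)g_j=0,\qquad\text{so}\qquad |Lu_j|\leq C.
\end{equation}

\begin{proposition}[Jacobi inequality]\label{prop.jacobi}
There is a constant $A_1\geq1$ with the following property. If $\varphi\in C^2$ touches $\log\la_{\max}(D^2u)$ from above at a point $x_0\in B_9$ where $\la_1\geq A_1$, then
\[
L\varphi\geq\frac14\sum_{i=1}^np_i\varphi_i^2-C\qquad\text{at }x_0.
\]
\end{proposition}

\begin{proof}
Let $h:=e^\varphi$, and let $m$ be the multiplicity of $\la_1$ at $x_0$. For $e\in\operatorname{span}(e_1,\dots,e_m)$ and $z\in\R^n$, the function
\[
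t\longmapsto\big\langle(hI-D^2u)(x_0+te_i)\,(e+tz),\,e+tz\big\rangle
\]
is nonnegative near $t=0$ and vanishes at $t=0$. Its first derivative there is zero, so
\begin{equation}\label{eq.touch1}
u_{rsi}=h_i\delta_{rs}\qquad(r,s\leq m,\ i\leq n).
\end{equation}
Its second derivative there is nonnegative. Taking $e=e_1$ and $z=\sum_{m<j\leq n}u_{1ji}e_j/(\la_1-\la_j)$, we get
\begin{equation}\label{eq.touch2}
h_{ii}\geq u_{11ii}+2\sum_{m<j\leq n}\frac{u_{1ji}^2}{\la_1-\la_j}.
\end{equation}
Set $\xi:=(u_{111},\dots,u_{nn1},(d-1)g_1,-g_1)$. By \eqref{eq.once} and \eqref{eq.touch1}, $\xi\in V$ and $\xi_1=h_1$. Also $h_j=u_{11j}$ for all $j$, and $h_j=u_{1j1}=0$ for $1<j\leq m$.

Since $\s_k(U)$ is the sum of the principal minors of order $k$, differentiating \eqref{eq.lifted} twice in $x_1$ gives
\[
Lu_{11}+\big((d-1)p_{n+1}-p_N\big)g_{11}+H(\xi,\xi)-\sum_{i,j\leq n}p_{ij}u_{ij1}^2=0.
\]
As $p_{ij}\geq0$ and $p_j-p_1=(\la_1-\la_j)p_{1j}$, this implies
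\[
Lu_{11}\geq-H(\xi,\xi)+2\sum_{m<j\leq n}\frac{p_j-p_1}{\la_1-\la_j}h_j^2-C\la_1.
\]
Multiply \eqref{eq.touch2} by $p_i$, sum over $i$, and keep only $i=1$ and $i=j$ in the double sum. This gives
\[
Lh\geq Lu_{11}+2\sum_{m<j\leq n}\frac{p_1h_j^2+p_j\xi_j^2}{\la_1-\la_j}
\geq T(\xi,\xi)+2\sum_{m<j\leq n}\frac{p_jh_j^2}{\la_1-\la_j}-C\la_1,
\]
because the terms $j=n+1,N$ in the sum defining $T(\xi,\xi)$ are bounded. Now $2k/(k+1)\geq4/3$ and $0<\la_1-\la_j\leq\la_1$. So for $A_1$ large, Lemma \ref{lem.key} yields
\[
Lh\geq\frac5{4\la_1}\sum_{i=1}^np_ih_i^2-C\la_1.
\]
Since $h(x_0)=\la_1$ and $L\varphi=Lh/h-\sum_ip_i\varphi_i^2$, the proof is complete.
\end{proof}

We use the weak Harnack inequality in the following form, which is \cite[Theorem 4.8(1)]{CC95} after scaling. Here $Q_r:=(-r/2,r/2)^n$.

\begin{lemma}[Weak Harnack inequality]\label{lem.harnack}
Let $0<c_0\leq C_0$, and let $v\geq0$ be continuous in $Q_{4r}$. Suppose that whenever $\chi\in C^2$ touches $v$ from below at a point, there is a symmetric matrix $a$ with $c_0I\leq a\leq C_0I$ and $\operatorname{tr}(aD^2\chi)\leq0$ at that point. Then
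\[
\Big(r^{-n}\int_{Q_r}v^q\Big)^{1/q}\leq C\inf_{Q_r}v,
\]
where $q>0$ and $C$ depend only on $n,c_0,C_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textit{Step 1: new coordinates.} Put $r:=4/\sqrt n$ and $R:=\sqrt n\,(1+\|u\|_{C^{0,1}(\ol{B_9})})$, and let
\[
Y(x):=x+Du(x)/R.
\]
By convexity $DY\geq I$, so $Y$ is a $C^3$ diffeomorphism of $B_9$ onto its image and does not decrease volume. Since $|Du|/R<r/4\leq1$ on $\ol{B_9}$, we have
\[
Y(B_{r/4})\subset Q_r,\qquad Q_{4r}\subset B_8\subset Y(B_9).
\]
The last inclusion holds because, for $y\in B_8$, the map $x\mapsto y-Du(x)/R$ sends $\ol{B_9}$ into $B_9$ and so has a fixed point. Define a continuous function $b$ on $B_8$ by
\[
b(Y(x)):=\log\max\{\la_{\max}(D^2u(x)),A_1\}.
\]

Suppose that $\psi\in C^2$ touches $b$ from above at $y_0=Y(x_0)$. Apply the same rotation to $x$ and $y$ so that $D^2u(x_0)$ is diagonal, and set $a_i:=p_i(1+\la_i/R)^2$. By Lemma \ref{lem.basic}(ii),
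\[
c_0\leq a_i\leq C_0
\]
for positive constants $c_0,C_0$. The function $\varphi:=\psi\circ Y$ satisfies, at $x_0$,
\[
p_i\varphi_i^2=a_i\psi_i^2,\qquad
L\varphi=\sum_ia_i\psi_{ii}+\frac1R\sum_j\psi_jLu_j.
\]
If $\la_1\geq A_1$, then Proposition \ref{prop.jacobi}, \eqref{eq.once} and Young's inequality give
\begin{equation}\label{eq.y}
\sum_ia_i\psi_{ii}\geq\frac14\sum_ia_i\psi_i^2-C|D\psi|-C\geq\frac18\sum_ia_i\psi_i^2-C_1.
\end{equation}
If $\la_1<A_1$, then $\psi$ has a local minimum at $y_0$, and \eqref{eq.y} holds trivially.

\medskip

\textit{Step 2: a positive supersolution.} Choose $K>0$ with $2nc_0K\geq C_1+1$. Then choose $0<\ve\leq1/16$ with $512\,\ve C_0K^2\leq1$, and put
\[
v(y):=\exp\big(-\ve(b(y)+K|y|^2)\big)\qquad\text{in }B_8.
\]
Let $\chi\in C^2$ touch $v$ from below at $y_0$. Near $y_0$ we can write $\chi=\exp(-\ve(\psi+K|y|^2))$, where $\psi$ touches $b$ from above. By \eqref{eq.y} and $|y_0|<8$,
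\begin{align*}
-\frac1{\ve\chi}\sum_ia_i\chi_{ii}
&=\sum_ia_i\psi_{ii}+2K\sum_ia_i-\ve\sum_ia_i(\psi_i+2Ky_i)^2\\
&\geq\Big(\frac18-2\ve\Big)\sum_ia_i\psi_i^2-C_1+2nc_0K-512\,\ve C_0K^2\geq0.
\end{align*}
Thus $v$ satisfies the hypothesis of Lemma \ref{lem.harnack}.

\medskip

\textit{Step 3: conclusion.} The divergence theorem gives $\int_{B_{r/4}}\Delta u\leq C$, and convexity gives $0\leq\la_{\max}(D^2u)\leq\Delta u$. Hence $\la_{\max}(D^2u)\leq C$ on a set $E\subset B_{r/4}$ with $|E|\geq\frac12|B_{r/4}|$. It follows that $v\geq c$ on $Y(E)\subset Q_r$, and $|Y(E)|\geq|E|$. Since $Y(0)\in Q_r$, Lemma \ref{lem.harnack} gives
\[
v(Y(0))\geq c\Big(\int_{Y(E)}v^q\Big)^{1/q}\geq c.
\]
Therefore $b(Y(0))\leq C$, that is, $0\leq D^2u(0)\leq CI$.
\end{proof}

\end{document}
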